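\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\bf Limits of Resonance Enhancement of Neutrino Oscillations\\
in Matter of Arbitrary Density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}\\

It is shown that resonance enhancement of neutrino oscillations, although
compatible with energy-momentum conservation, is impossible when the column
density of matter lies below an explicit limit, whatever the density profile.
For neutrinos of one energy the limit is found exactly. At small mixing it is
proportional to $1/\theta$ and lies somewhat below the Lunardini--Smirnov
minimum width. The main result concerns a continuous spectrum. For any number
of flavors, the logarithm of the survival probability of the heaviest or
lightest neutrino, integrated over a band of energies, is bounded by the column
density times a coefficient of order $\theta^2$. Conversion of a band therefore
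requires a column density of order $1/\theta^2$. For two flavors and small
mixing the least column density for a band $E_1<E<E_2$ is determined to within
the factor $\sqrt{E_2/E_1}$. For $\theta\ll(E_2-E_1)/E_1\ll1$ it is determined
asymptotically exactly, and no profile does better than a smooth level crossing.

\bigskip
{\bf I. Introduction}\\

The equation for neutrinos in matter was obtained by Wolfenstein [1] in 1978.
Mikheyev and Smirnov [2] then found that it has a resonance, at which small
vacuum mixing leads to strong conversion. Conversion in a slowly varying medium
was described in [3] by means of the Landau--Zener formula [4]. It was also
found that a periodic medium can enhance oscillations parametrically [5].

Beshtoev [6] came to the conclusion that resonance enhancement is never
possible, because it would violate energy-momentum conservation. This
conclusion does not hold (Sect.~II.1), and the solar neutrino data agree with
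the standard matter effect [7]. There remains the question of the conditions
under which enhancement really is impossible.

This question was considered by Lunardini and Smirnov [8]. They concluded that,
at small mixing, a conversion probability of $1/2$ requires the width (column
density) $d=\int n_e\,dx$ to be at least
$$
d_{min}=\frac{\pi}{2\sqrt2\,G_F\tan2\theta}.
\eqno(1)
$$
They checked this for uniform, linear, step and castle-wall profiles. In the
review [9] it is quoted for all profiles. The limit (1) refers to a medium tuned
to one energy, whereas real sources have broad spectra. The Landau--Zener
formula shows that a smooth profile converts a broad spectrum with a width of
order $1/\theta^2$. To our knowledge, it has not been settled whether some other
profile, for example a sequence of layers tuned to different energies, can do so
with a width of the order of (1).

In this work three questions are treated for arbitrary profiles: the exact limit
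for one energy (Statement 1); a limit for a band of energies, which exceeds (1)
by a factor of order $1/\theta$ (Statement 2); and the attainability of this
second limit (Statement 3).

Several known ideas are used. The estimate behind Statement 1 is of the quantum
speed limit type [10]. It was used together with trains of short pulses in a
control problem in [11], and three-step optimal protocols for two levels appear
in [12]. Bounding a bandwidth through analyticity goes back to Bode and Fano
[13]. Trace formulas for the Zakharov--Shabat system, used in magnetic resonance
[14], relate a similar logarithmic integral to the integral of the square of the
potential, and so do not restrict $d$ unless the density is bounded. Indefinite
quadratic forms that are monotonic at complex values of a spectral parameter are
a classical tool [15]. The new step is the estimate of the amplitude at complex
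energy through the width alone (Sect.~II.3.2).

\bigskip
{\bf II. THEORY}\\

{\bf 1. Neutrino Propagation in Matter}\\

The state $\psi$ of a neutrino with energy $E$ obeys the equation
$$
i\frac{d\psi}{dx}=\left[\tau M+W(x)\right]\psi,\qquad \tau=\frac1{2E},
\qquad 0\le x\le L .
\eqno(2)
$$
Here $M$ is the matrix of squared masses, with eigenvalues $m_j^2$. The matrix
of potentials $W(x)$ is Hermitian, piecewise continuous and independent of $E$.
Absorption and neutrino-neutrino refraction are neglected. The number of
flavors, the length $L$ and the maximal density are arbitrary.

Equation (2) does not contradict the conservation laws. Let the medium be a body
with mass $M_b$, position $X$ and momentum $p_b$. The Hamiltonian
$$
H=p+\frac{M}{2p}+W(x-X)+\frac{p_b^2}{2M_b}
\eqno(3)
$$
does not depend on time and commutes with $p+p_b$. Thus the total energy and
momentum are conserved, and the momentum lost by the neutrino is taken up by the
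body. For $M_b\to\infty$ and ultrarelativistic neutrinos one returns to (2).
Only invariance under translations is needed here. The left-right asymmetry of
the weak interaction, on which the argument of [6] rests, plays no part.

We suppose that one of the mass eigenstates, $k$, has the form
$$
k=c\,w+s\,f,\qquad c=\cos\theta,\quad s=\sin\theta,\quad 0<\theta<\pi/4 ,
\eqno(4)
$$
where $w$ and $f$ are fixed orthonormal states that are eigenvectors of $W(x)$
for all $x$. Let $V(x)$ be the potential of $f$ minus that of $w$. It may have
either sign, so antineutrinos are included. The dimensionless width is
$$
\Phi=\int_0^L|V(x)|\,dx .
\eqno(5)
$$
The following cases are of this form.

a) Two flavors, with $k=\nu_2$, $f=\nu_e$, $w=\nu_\mu$.

b) Three flavors, with $k=\nu_3$, $f=\nu_e$, $\theta=\theta_{13}$. Then $w$ is
the combination of $\nu_\mu$ and $\nu_\tau$ contained in $\nu_3$.

c) Three flavors, with $k=\nu_1$, $w=\nu_e$, $\cos\theta=|U_{e1}|$.

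d) A fourth state $k=\nu_4$, composed of a sterile neutrino $w$ and one active
flavor $f$.

\noindent
In cases a)--c) we have $\Phi=\sqrt2\,G_Fd$.

Subtracting multiples of the unit matrix from $M$ and $W$ changes only the
common phase. So from now on $Mk=0$, $Ww=0$ and $Wf=Vf$. We put
$\Pi=1-|k\rangle\langle k|$, $\psi_a=\langle a|\psi\rangle$ and $n=s\,w-c\,f$.
Then $n$ is orthogonal to $k$, and
$$
w=c\,k+s\,n,\qquad f=s\,k-c\,n .
\eqno(6)
$$
From (2) we obtain
$$
i\frac{d\psi_k}{dx}=sV\left(s\psi_k-c\psi_n\right).
\eqno(7)
$$

The survival amplitudes of $k$ and $w$ are denoted by $A_k(\tau)$ and
$A_w(\tau)$, and the probabilities by $P_k=|A_k|^2$ and $P_w=|A_w|^2$. By
unitarity the probabilities of $w\to f$ and $f\to w$ do not exceed $1-P_w$. For
two flavors they are equal to it.

\bigskip
{\bf 2. Neutrinos of One Energy}\\

{\bf Statement 1.} {\it For every profile
$$
P_k\ge\cos^2\left(\tfrac12\Phi\sin2\theta\right),\qquad
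P_w\ge\cos^2\left(2\theta+\tfrac12\Phi\sin2\theta\right),
\eqno(8)
$$
each inequality holding as long as its argument does not exceed $\pi/2$. In case
a) both limits are reached. For any number of flavors they are approached
arbitrarily closely by layers of one fixed medium with $V\ne0$, separated by
vacuum, provided that the numbers $m_j^2-m_k^2$, $j\ne k$, are linearly
independent over the rationals.}\\

The last condition holds for almost all masses.

To prove (8), put $|\psi_k|=\cos\alpha$. Since $|\psi_n|\le\sin\alpha$,
Eq.~(7) gives
$$
\left|\frac{d\cos^2\alpha}{dx}\right|\le|V|\sin2\theta\,\cos\alpha\sin\alpha .
$$
Hence $|d\alpha/dx|\le\frac12|V|\sin2\theta$ wherever $0<\alpha<\pi/2$, and
$\alpha(L)\le\alpha(0)+\frac12\Phi\sin2\theta$. For the initial state $k$ we
have $\alpha(0)=0$, which gives the first inequality. For the initial state $w$
we have $\alpha(0)=\theta$. The angle $\arccos|\langle a|b\rangle|$ obeys the
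triangle inequality, so the angle between $\psi(L)$ and $w$ is at most
$\alpha(L)+\theta$. This gives the second inequality.

Now consider the operator
$$
G=e^{i\pi\Pi/2}\,
\exp\left[-i\Phi\left(|f\rangle\langle f|-\cos2\theta\,\Pi\right)\right]
e^{i\pi\Pi/2}.
\eqno(9)
$$
It preserves the plane of $k$ and $n$. In this basis the outer factors are
${\rm diag}(1,i)$, and the middle factor is $\exp(i\,sc\,\Phi\,\sigma_x)$ up to
a phase. With $\alpha=\theta+sc\,\Phi$, the three factors act on $w$ as follows:
$$
(c,s)\to(c,is)\to(\cos\alpha,i\sin\alpha)\to(\cos\alpha,-\sin\alpha).
$$
Thus $|\langle w|G|w\rangle|=|\cos(\alpha+\theta)|$. Also
$|\langle k|G|k\rangle|=|\cos(sc\,\Phi)|$. So $G$ gives equality in (8).

In case a) we have $\tau M=-\Delta\,\Pi$ with $\Delta=\Delta m^2/2E>0$. Then $G$
is produced by a uniform layer with $V=\Delta/\cos2\theta$, preceded and followed
by a quarter of the vacuum oscillation length of empty space.

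In the general case Kronecker's theorem shows that a vacuum gap reproduces any
unitary matrix diagonal in the mass basis, up to a phase and with any accuracy.
This gives the outer factors of (9). Let the medium have the matrix $W_0$ and
potential $V_0>0$, and put $\beta=\Phi/N$. Take a layer of thickness
$\beta/V_0$, followed by a gap that reproduces
$\exp[i\beta(\cos2\theta\,\Pi+\tau M/V_0)]$. Together they give
$$
1-i\beta\left(W_0/V_0-\cos2\theta\,\Pi\right)+O(\beta^2).
$$
The matrix $W_0/V_0$ preserves the plane of $k$ and $n$ and equals
$|f\rangle\langle f|$ on it. Hence, on this plane, $N$ such pairs tend to the
middle factor of (9) as $N\to\infty$. For $V_0<0$ we reverse the signs of all
exponents in (9), which does not change the probabilities. Statement 1 is proved.

In particular, for two flavors and $\theta<\pi/8$, the least width giving a
conversion probability of $1/2$ is exactly
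$$
d_{1/2}=\frac{\pi-8\theta}{2\sqrt2\,G_F\sin2\theta}
=d_{min}\,\frac{1-8\theta/\pi}{\cos2\theta}.
\eqno(10)
$$
This proves the condition of [8] for all profiles at leading order in $\theta$.
At finite $\theta$, however, $d_{1/2}<d_{min}$, because
$\cos2\theta\ge1-4\theta/\pi$. For $\sin^2\theta=0.022$ the ratio is $0.65$.

\bigskip
{\bf 3. Neutrinos with a Continuous Spectrum}\\

{\bf 3.1. Impossibility of conversion of a band at small width}\\

Let $k$ be strictly the heaviest or strictly the lightest state. For a band
$E_1\le E\le E_2$ we introduce
$$
q=\frac{E_2}{E_1},\qquad \mu=\min_{j\ne k}|m_j^2-m_k^2|,\qquad
g^2=\frac{|\langle n|M|n\rangle|}{\mu}\ge1 .
\eqno(11)
$$
For two flavors $g=1$. We suppose that the band is wide enough for the equation
$$
\sin2\rho=g\sin2\theta\,\sqrt{\frac q{q-1}}
\eqno(12)
$$
to have a solution $\rho\le\pi/4$. Then $\rho>\theta$. At small mixing this
requires only $q-1\ge4g^2\theta^2$, approximately.\\

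{\bf Statement 2.} {\it For every profile
$$
\int_{E_1}^{E_2}\ln\frac1{P_k}\,\frac{dE}E\le B\,\Phi,\qquad
B=\frac{\pi g\sqrt q\,\sin^22\theta}{\cos2\theta+\cos2\rho},
\eqno(13)
$$
$$
\int_{E_1}^{E_2}\ln\frac1{P_w}\,\frac{dE}E\le B\,\Phi+b,\qquad
b=\pi\sqrt{q-1}\,\ln\frac1{\cos^2\theta\cos^2\rho}.
\eqno(14)
$$}

No expansion in $\theta$, in the density or in the mass ratios is made here. Let
a bar denote the average over the band, uniform in $\ln E$. By Jensen's
inequality, (13) and (14) give
$$
\overline{P_k}\ge\exp\left(-\frac{B\Phi}{\ln q}\right),\qquad
\overline{P_w}\ge\exp\left(-\frac{B\Phi+b}{\ln q}\right).
\eqno(15)
$$
For a fixed band both $B$ and $b$ are of order $\theta^2$. So an average
conversion of order one is impossible at $\Phi\ll1/\theta^2$. Also, no finite
width converts a band completely, in contrast to the case of one energy.

A band with $q\ge2$ can be cut into parts with equal ratios lying between 2
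and 4. On this interval $B/\ln q$ decreases. Therefore, if (12) can be solved for
$q=2$, the limit on $\overline{P_k}$ for one octave holds for every wider band.

The proof of Statement 2 has two steps. First we show that the amplitudes cannot
be small at one complex value of $\tau$. Then we show that this prevents them
from being small throughout the real band.

\bigskip
{\bf 3.2. The amplitude at complex energy}\\

We may assume that $k$ is the lightest state, so that $M\ge\mu\Pi$. Indeed,
complex conjugation of (2) in the mass basis replaces $M$ by $-M$ and $W$ by
$-W^*$. It does not change $\theta$, $g$, $\Phi$ or the probabilities.

Consider (2) at the point
$$
\tau=z=\tau_0e^{-i\chi},\qquad \tau_0=\frac1{2\sqrt{E_1E_2}},\qquad
\cos\chi=\frac1{\sqrt q},\quad 0<\chi<\frac\pi2 .
\eqno(16)
$$
Then (12) reads $\sin2\rho=g\sin2\theta/\sin\chi$. Put
$$
a=\frac{\cos2\theta+\cos2\rho}2,\qquad y=\frac{\sin2\theta}{2a},\qquad
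r=\frac{\sin2\rho}{2a}=\frac{g\,y}{\sin\chi},
$$
and define the vector $\xi$, orthogonal to $k$, and the quadratic form $Q$ by
$$
\xi=\Pi\psi-y\,\psi_k\,n,\qquad Q=r^2|\psi_k|^2-\|\xi\|^2 .
\eqno(17)
$$
Let $\psi_\perp$ be the part of $\psi$ orthogonal to $w$ and $f$. The same form
can be written as
$$
a\,Q=\sin^2\rho\,|\psi_w|^2-\cos^2\rho\,|\psi_f|^2-a\,\|\psi_\perp\|^2 .
\eqno(18)
$$
To check this, substitute (6). On both sides the coefficient of $|\psi_k|^2$ is
$(\cos2\theta-\cos2\rho)/2$, that of ${\rm Re}(\psi_k^*\psi_n)$ is
$\sin2\theta$, and those of $|\psi_n|^2$ and $\|\psi_\perp\|^2$ are $-a$.

The derivative $dQ/dx$ is the sum of the contributions of $W$ and $zM$. The
Hermitian matrix $W$ has $w$ and $f$ as eigenvectors, so it conserves each term
of (18). Hence matter gives no contribution, however high its density.

The term $zM$ does not change $\psi_k$, and it changes $\xi$ at the rate
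$-izM(\xi+y\psi_kn)$. Therefore
$$
\frac{dQ}{dx}=2\tau_0\sin\chi\,\langle\xi|M|\xi\rangle
+2\,{\rm Re}\left(iz\,y\,\psi_k\langle\xi|M|n\rangle\right).
$$
The Schwarz inequality for $M\ge0$ gives
$|\langle\xi|M|n\rangle|\le g\,(\mu\langle\xi|M|\xi\rangle)^{1/2}$. Also
$\langle\xi|M|\xi\rangle\ge\mu\|\xi\|^2$. Using $gy=r\sin\chi$, we find
$$
\frac{dQ}{dx}\ge2\tau_0\sin\chi\,
\left(\mu\langle\xi|M|\xi\rangle\right)^{1/2}
\left(\|\xi\|-r|\psi_k|\right).
\eqno(19)
$$

So $dQ/dx\ge0$ wherever $Q\le0$. If $Q(0)\ge0$, then $Q$ cannot become negative,
since it would have to decrease on an interval on which it is negative. Both
initial states satisfy this condition: $Q=r^2-y^2>0$ for $k$, and
$aQ=\sin^2\rho>0$ for $w$. For both of them, therefore,
$$
\|\xi\|\le r\,|\psi_k|,\qquad 0\le x\le L .
\eqno(20)
$$
In particular $\psi_k\ne0$, because otherwise $\psi$ itself would vanish, which
is impossible for a nonzero solution of a linear equation.

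Equation (7) holds also for complex $\tau$. We substitute in it
$\psi_n=y\psi_k+\langle n|\xi\rangle$. Since $y$ is real, (20) gives
$$
\frac{d}{dx}\ln|\psi_k|^2=-V\sin2\theta\;{\rm Im}
\frac{\langle n|\xi\rangle}{\psi_k}\ge-r\,|V|\sin2\theta .
$$
After integration,
$$
|\psi_k(L)|^2\ge|\psi_k(0)|^2\,e^{-r\Phi\sin2\theta}.
\eqno(21)
$$
Moreover, $Q\ge0$ and (18) imply
$$
|\psi_w|^2\ge\cos^2\rho\,(|\psi_w|^2+|\psi_f|^2)\ge\cos^2\rho\,|\psi_k|^2 .
$$
Taking $\psi(0)=k$ and $\psi(0)=w$ in turn, we obtain
$$
|A_k(z)|^2\ge e^{-r\Phi\sin2\theta},\qquad
|A_w(z)|^2\ge\cos^2\theta\cos^2\rho\;e^{-r\Phi\sin2\theta}.
\eqno(22)
$$

\bigskip
{\bf 3.3. Return to real energies}\\

Let $A$ be either amplitude. It is an entire function of $\tau$, because (2) is
linear in $\tau$ and $L$ is finite. For ${\rm Im}\,\tau\le0$ we have
$$
\frac{d\|\psi\|^2}{dx}=2\,{\rm Im}\,\tau\,\langle\psi|M|\psi\rangle\le0 ,
$$
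so that $|A|\le1$ in the closed lower half-plane. A bounded analytic function in
this half-plane, not identically zero, obeys the Poisson--Jensen inequality [16]:
$$
\frac1\pi\int_{-\infty}^{\infty}\frac{|{\rm Im}\,z|}{|\tau-z|^2}\,
\ln\frac1{|A(\tau)|^2}\,d\tau\le\ln\frac1{|A(z)|^2}.
\eqno(23)
$$

The integrand is nonnegative, so we may keep only the band. There
$\tau=\tau_0e^{v}$ with $|v|\le h=\frac12\ln q$, and $|dv|=|dE|/E$. By (16),
$\cos\chi=e^{-h}$, and hence
$$
\cosh v-\cos\chi\le\sinh h=\tfrac12\sqrt q\,\sin^2\chi .
$$
Thus the weight in (23) satisfies
$$
\frac{|{\rm Im}\,z|\,d\tau}{\pi|\tau-z|^2}
=\frac{\sin\chi\,dv}{2\pi(\cosh v-\cos\chi)}
\ge\frac{dv}{\pi\sqrt q\,\sin\chi},
\eqno(24)
$$
and we obtain
$$
\int_{E_1}^{E_2}\ln\frac1{|A|^2}\,\frac{dE}E\le
\pi\sqrt q\,\sin\chi\,\ln\frac1{|A(z)|^2}.
$$
We now insert (22) and use $r\sin\chi=g\sin2\theta/2a$ and
$\sqrt q\,\sin\chi=\sqrt{q-1}$. This gives (13) and (14). Statement 2 is proved.

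\bigskip
{\bf 3.4. The least width for a band}\\

Consider case a) and fix $0<P<1$. Let $\Phi_{min}$ be the infimum of $\Phi$ over
all lengths and all profiles $V\ge0$ for which $\overline{P_w}\le P$.\\

{\bf Statement 3.} {\it Let $\theta\to0$, with $q$ bounded and
$(\ln q)/\theta\to\infty$ (a fixed band is included). Then
$$
(1-o(1))\,\frac{\Phi_0}{\sqrt q}\le\Phi_{min}\le(1+o(1))\,\Phi_0,\qquad
\Phi_0=\frac{2\ln q\,\ln(1/P)}{\pi\sin^22\theta}.
\eqno(25)
$$
If in addition $q\to1$, then $\Phi_{min}/\Phi_0\to1$. The same holds with $P_k$
in place of $P_w$.}\\

For the lower limit, note that $\rho^2=O(\theta^2/\ln q)\to0$. Hence
$B=(1+o(1))\frac\pi2\sqrt q\,\sin^22\theta$ and
$b/\ln q=O(\theta^2/(\ln q)^{3/2})\to0$. The lower limit now follows from (15).

For the upper limit we use a smooth level crossing. The argument is the usual
reduction to the Landau--Zener problem (cf.\ [17]). Put $\epsilon=sc$, fix
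$K>0$, and take
$$
V(x)=\frac K{\epsilon^2x},\qquad
\frac{\Delta m^2\cos2\theta}{2E_2}\le V\le\frac{\Delta m^2\cos2\theta}{2E_1},
\eqno(26)
$$
on the interval of $x>0$ defined by these inequalities. Its width is
$\Phi=K\ln q/\epsilon^2$.

Let $E=E_1q^u$ with fixed $0<u<1$. Let $x_*$ be the resonance point, at which
$V=\Delta\cos2\theta$, and put $t=\epsilon\Delta(x-x_*)$. In the basis $f,w$,
up to a common phase, Eq.~(2) becomes
$$
i\frac{d\psi}{dt}=\left[\sigma_x+\tfrac12\delta(t)\sigma_z\right]\psi,\qquad
\delta(t)=-\frac{t\cos^22\theta}{K+\epsilon t\cos2\theta}.
\eqno(27)
$$
The ends of the medium lie at $t=K(q^{-u}-1)/(\epsilon\cos2\theta)$ and
$t=K(q^{1-u}-1)/(\epsilon\cos2\theta)$. They tend to $-\infty$ and $+\infty$.
The function $\delta$ is monotonic and tends to $-t/K$ uniformly on each fixed
interval $|t|\le T$.

The Bloch vector precesses about the field $(2,0,\delta)$. Its angle with the
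field changes by no more than the angle through which the field turns. In each
of the regions $t\le-T$ and $t\ge T$ the field turns monotonically and stays
within an angle $\eta$ of the $\sigma_z$ axis, where $\eta\to\arctan(2K/T)$.
Therefore each of these regions changes the polar angle of the Bloch vector by
at most $2\eta$. Since the initial vector is at a pole, omitting both regions
changes the final polar angle by at most $4\eta$.

On $|t|\le T$ the evolution tends to that of the Hamiltonian
$\sigma_x-t\sigma_z/2K$. For this Hamiltonian the probability of remaining in an
eigenstate of $\sigma_z$ tends to $e^{-2\pi K}$ as $T\to\infty$ [4]. Letting
first $\theta\to0$ and then $T\to\infty$, we get $P_w\to e^{-2\pi K}$ for each
$u$. The limit of $P_k$ is the same, because $k\to w$. By dominated convergence
the averages over $u$ have this limit too. So any $K>\ln(1/P)/2\pi$ is
sufficient, and this gives the upper limit in (25). Statement 3 is proved.

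Thus the power $\theta^2$ in (13) cannot be improved, and for two flavors and
narrow bands neither can the coefficient. In this regime layered and periodic
profiles give no gain over (26) at leading order.

The exact coefficient for a band of finite width is not determined here. The
factor $\sqrt q$ in (13) cannot be replaced by a constant for all $q$. Indeed, a
sufficiently thin layer gives $P_k\simeq1-\sin^22\theta\sin^2(\Phi/2)$
throughout the band, and the left side of (13) then grows as $\ln q$.

\bigskip
{\bf III. EXPERIMENTS}\\

The numbers below follow by substitution in (8) and (15). We take the rounded
values [18] $\sin^2\theta_{12}=0.307$, $\sin^2\theta_{13}=0.022$,
$\Delta m^2_{21}=7.5\cdot10^{-5}$~eV$^2$ and
$|\Delta m^2_{31}|,|\Delta m^2_{32}|\ge2.4\cdot10^{-3}$~eV$^2$. In ordinary
matter $\Phi=1$ corresponds to $d=1.56\cdot10^{32}$~cm$^{-2}$.\\

{\bf 1. Disappearance of Electron Neutrinos}\\

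In case c) we have $\cos^2\theta=0.678$. By (8), the survival probability of
$\nu_e$ or $\bar\nu_e$ can vanish only if
$$
\Phi\ge0.78,\qquad d\ge1.2\cdot10^{32}\ {\rm cm}^{-2}.
\eqno(28)
$$
This holds with all three flavors, for any energy, mass ordering and CP phase.
For almost all masses this threshold cannot be raised.\\

{\bf 2. The 1--3 Resonance and the Earth}\\

In case b) the state $\nu_3$ is the heaviest or the lightest one for either
ordering. The state $n$ contains $\nu_1$ and $\nu_2$ with the weights
$\cos^2\theta_{12}$ and $\sin^2\theta_{12}$, which gives $g\le1.011$. For a band
with $q=7$ (for example, 2--14~GeV) we find from (15)
$$
\overline{P}(\nu_3\to\nu_3)\ge e^{-0.196\,\Phi}.
\eqno(29)
$$
To reduce this probability to $1\%$ one needs $\Phi>23$, while for one energy
$\Phi\simeq10$ is enough.

The diameter of the Earth contains about $1.1\cdot10^{10}$~g/cm$^2$, so that
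$\Phi\le21.3$ for an electron fraction of at most $1/2$. At this width (8) gives
no restriction. From (29), no arrangement of this matter along the path can
bring the average below $1.5\%$.\\

{\bf 3. Sterile Neutrinos}\\

The difference between the two limits is largest at small mixing. Consider
case d) with $\sin^22\theta=10^{-6}$ and $m_4^2-m_j^2\ge1$~eV$^2$, so that
$g<1.002$. The condition of [8] allows a conversion of $1/2$ from
$\Phi=1.6\cdot10^3$. By (15), an average conversion of $1/2$ over one octave
requires
$$
\Phi>2.1\cdot10^5 .
\eqno(30)
$$
For comparison, $\Phi_0=3.1\cdot10^5$. So the widths for which strong conversion
of a broad spectrum is excluded, without any knowledge of the profile, extend
more than a hundred times further than follows from [8].

\bigskip
{\bf Conclusion}\\

Resonance enhancement of neutrino oscillations is consistent with the
conservation laws, but it is limited by the amount of matter on the path.

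For one energy the exact limit is given by (8). It proves the minimum width
condition at leading order in $\theta$ and corrects it at finite $\theta$.

For a band of energies it is shown that the inequalities (13) and (14) hold for
every density profile and any number of flavors. They raise the necessary width
from order $1/\theta$ to order $1/\theta^2$.

For two flavors and small mixing this order is reached by a smooth level
crossing, whose width is the least possible to within the factor
$\sqrt{E_2/E_1}$. For $\theta\ll(E_2-E_1)/E_1\ll1$ it is asymptotically the
least possible. The exact coefficient for wide bands, and for more than two
nondegenerate states, remains open.

\bigskip
{\bf References}\\

\begin{enumerate}
\item Wolfenstein L., Phys. Rev. D, 1978, v.17, p.2369.
\item Mikheyev S.P., Smirnov A.Yu., Sov. J. Nucl. Phys., 1985, v.42, p.913.
\item Haxton W.C., Phys. Rev. Lett., 1986, v.57, p.1271;
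Parke S.J., ibid., p.1275.
\item Landau L.D., Phys. Z. Sowjetunion, 1932, v.2, p.46;
Zener C., Proc. Roy. Soc. A, 1932, v.137, p.696.
\item Ermilova V.K., Tsarev V.A., Chechin V.A., Kratk. Soobshch. Fiz., 1986,
No.5, p.26; Akhmedov E.Kh., Sov. J. Nucl. Phys., 1988, v.47, p.301.
\item Beshtoev Kh.M., Some Unsettled Questions in the Problem of Neutrino
Oscillations, hep-ph/0212210.
\item Abe K. et al. (Super-Kamiokande), arXiv:2312.12907.
\item Lunardini C., Smirnov A.Yu., Nucl. Phys. B, 2000, v.583, p.260;
hep-ph/0002152.
\item Blennow M., Smirnov A.Yu., Neutrino Propagation in Matter,
arXiv:1306.2903.
\item Mandelstam L., Tamm I., J. Phys. (USSR), 1945, v.9, p.249;
Pfeifer P., Phys. Rev. Lett., 1993, v.70, p.3365.
\item Boussa\"{\i}d N., Caponigro M., Chambrion T., Which Notion of Energy for
Bilinear Quantum Systems?, arXiv:1302.0815.
\item Hegerfeldt G.C., Phys. Rev. Lett., 2013, v.111, 260501.
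\item Bode H.W., Network Analysis and Feedback Amplifier Design, Van Nostrand,
1945; Fano R.M., J. Franklin Inst., 1950, v.249, p.57.
\item Epstein C.L., J. Magn. Reson., 2004, v.167, p.185;
Magland J.F., arXiv:0903.4363.
\item Potapov V.P., Trudy Moskov. Mat. Obshch., 1955, v.4, p.125.
\item Garnett J.B., Bounded Analytic Functions, Academic Press, 1981, Ch.~II.
\item Hagedorn G.A., Commun. Math. Phys., 1991, v.136, p.433.
\item Esteban I. et al., NuFit-6.0, arXiv:2410.05380.
\end{enumerate}

\end{document}
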